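\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Csut}{\mathrm{Cob}^{\mathrm{sut}}}
\newcommand{\Cfr}{\mathrm{Cob}^{\mathrm{fr}}}
\newcommand{\Cred}{\overline{\mathrm{Cob}}{}^{\mathrm{fr}}}
\newcommand{\VFN}{\mathcal{V}^{\mathrm{FN}}_{\mathrm{sut}}}
\newcommand{\Ab}{\mathrm{Ab}^{\Z\text{-}\mathrm{gr}}}
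\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}

\title{A Hopf algebra classification of TQFTs for sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the category of framed 3d sutured cobordisms, taken modulo product sutured manifolds, is the free symmetric monoidal category on a Hopf algebra with integrals. Thus the framed sutured TQFTs that are trivial on products are classified by finite-dimensional Hopf algebras, with no semisimplicity, unimodularity, or ribbon hypothesis, and the formal identities of such Hopf algebras are exactly the equivalences between framed sutured manifolds. Without framings, the theories correspond to involutory Hopf algebras with two-sided integrals. The sutured Frohman--Nicas TQFT of Manion--Rutter comes from the exterior algebra on one generator, and framings remove its sign ambiguity.
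\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A TQFT in the sense of Atiyah \cite{Atiyah} is a symmetric monoidal functor on a cobordism category. In dimension $1+1$, such functors are classified by commutative Frobenius algebras \cite{Abrams}. In dimension $2+1$, some of the most interesting invariants fall outside the axioms. The Frohman--Nicas theory of the Alexander polynomial \cite{FN}, which is the decategorification of bordered Heegaard Floer homology \cite{Petkova,HLW}, respects composition only up to a factor that can be zero \cite{KerlerHomology}. Kuperberg \cite{Kup96} attached an invariant of closed framed 3-manifolds to every finite-dimensional Hopf algebra. He observed that in the non-semisimple case it vanishes on $\Sph^1 \times \Sph^2$, and so cannot come from a TQFT.

Manion and Rutter \cite{MR} recently repaired the first of these defects by changing the cobordism category. They showed that the Frohman--Nicas maps are part of a symmetric monoidal functor on sutured cobordisms, with values in linear maps modulo sign. They suggest that other non-semisimple theories may also belong in the sutured setting \cite[Remark 1.11]{MR}, and that a suitable kind of framing might remove the sign \cite[Remark 1.26]{MR}.

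In this paper we find all TQFTs on sutured cobordisms, framed or unframed, that are trivial on product sutured manifolds. With framings, there is exactly one for each finite-dimensional Hopf algebra. This follows from a presentation of the cobordism category itself. Modulo products, every framed sutured cobordism is built from the structure maps of a single Hopf algebra, and the Hopf algebra axioms imply all relations among these cobordisms.

\vspace{0.15in}
\noindent \textbf{Framed sutured cobordisms.} We use the cobordisms of \cite[Definitions 1.3 and 1.4]{MR}, in slightly different notation.

\begin{definition}
A \emph{sutured surface} is a compact oriented surface $F$ whose boundary is divided, at finitely many points, into parts $\partial_+ F$ and $\partial_- F$. A \emph{sutured cobordism} from $F_0$ to $F_1$ is a compact oriented 3-manifold $Y$ with
\[
\partial Y = (-F_0 \sqcup F_1) \cup R^+ \cup R^-,
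\]
where $R^{\pm} \cap F_i = \partial_{\pm} F_i$ and the surfaces $R^+$ and $R^-$ meet along a 1-manifold $\Gamma$ of \emph{sutures}. Each component of $F$ must meet both $\partial_{\pm} F$, and each component of $Y$ must meet both $R^{\pm}$. We write $\Csut$ for the resulting category, which is symmetric monoidal under disjoint union.
\end{definition}

\begin{definition}
A \emph{framing} of $Y$ is a positively oriented trivialization $b = (b_1,b_2,b_3)$ of $TY$ such that $b_3$ points inward along $R^-$, points outward along $R^+$, and along $\Gamma$ is tangent to $\partial Y$ and directed from $R^-$ to $R^+$. A framing of $F$ is a translation-invariant framing of $F \times \R$. Let $\Cfr$ be the category of framed sutured surfaces and framed sutured cobordisms, the latter taken up to diffeomorphism and homotopy of framings relative to $F_0 \sqcup F_1$.
\end{definition}

If $C$ is a compact 1-manifold, then $C \times [0,1]$ is a sutured surface with $\partial_-$ at the bottom and $\partial_+$ at the top. If $P$ is a 2d cobordism between compact 1-manifolds, possibly with free boundary, then $P \times [0,1]$ is a sutured cobordism. We call these objects and morphisms \emph{products}. In $\Cfr$ we require products to have \emph{vertical} framings: if $z$ is the coordinate on $[0,1]$, then $b_3 = \partial_z$ and $(b_1,b_2)$ is a framing of $P$ independent of $z$.

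\begin{definition}\label{def:Reduced}
A \emph{sutured TQFT} (resp.\ \emph{framed sutured TQFT}) with values in a symmetric monoidal category $\Vc$ is a symmetric monoidal functor from $\Csut$ (resp.\ $\Cfr$) to $\Vc$. It is \emph{reduced} if its restriction to products is monoidally isomorphic to the constant functor $\one$.

Let $\Cred$ be the quotient of $\Cfr$ by the relation $Y \sim Y \cup (P \times [0,1])$. Here a product is attached along $C \times [0,1]$, where $C \subset \partial P$ is identified with a compact, possibly empty, 1-submanifold of the interior of $\Gamma$.
\end{definition}

The condition is modelled on the fact that products have trivial sutured Floer homology \cite{Juhasz}. We will see that the reduced framed theories are the ones that factor through $\Cred$, and Corollary~\ref{cor:OrientedField} recasts the unframed condition in terms of dimensions of state spaces.

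\vspace{0.15in}
\noindent \textbf{Main results with framings.} The basic object is the \emph{square} $Q = [-1,1]^2$, with $\partial_+ Q = \{x = \pm 1\}$ and $\partial_- Q = \{y = \pm 1\}$. If $t$ is the coordinate on $\R$, we frame $Q \times \R$ by
\[
b_1 = \partial_x, \qquad b_2 = \partial_y, \qquad b_3 = \partial_t + x \partial_x - y \partial_y.
\]
All Hopf algebras $(H,m,u,\Delta,\epsilon,S)$ in this paper have invertible antipode, and we write $\Delta(h) = h_1 \otimes h_2$ as shorthand for a string diagram.

\begin{definition}\label{def:HopfWithIntegrals}
A \emph{Hopf algebra with integrals} in $\Vc$ is a Hopf algebra $H$ together with an invertible object $I$ and morphisms $\Lambda \colon I \to H$ and $\lambda \colon H \to I$ such that
\[
h \Lambda = \epsilon(h) \Lambda, \qquad \lambda(h_1) h_2 = \lambda(h) 1, \qquad \lambda \circ \Lambda = \id_I.
\]
\end{definition}

\begin{theorem}\label{thm:Main}
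The square $Q$ is a Hopf algebra with integrals in $\Cred$. For every symmetric monoidal category $\Vc$, evaluation on $Q$ is an equivalence of groupoids
\[
\{\text{reduced framed sutured TQFTs in } \Vc\} \xrightarrow{\ \simeq\ } \{\text{Hopf algebras with integrals in } \Vc\}.
\]
In other words, $\Cred$ is the free symmetric monoidal category on a Hopf algebra with integrals.
\end{theorem}

The inverse equivalence $H \mapsto Z_H$ is an explicit state sum on Heegaard diagrams. Its state spaces are $Z_H(F) \cong H^{\otimes r} \otimes I^{\otimes d}$, where $r = \rank H_1(F,\partial_+ F)$ and $d \in \Z$ depends on the framing. When idempotents split, the integrals carry no extra information.

\begin{corollary}\label{cor:Field}
If idempotents split in $\Vc$, then reduced framed sutured TQFTs in $\Vc$ are equivalent to dualizable Hopf algebras in $\Vc$. In particular, over any field, reduced framed sutured TQFTs with values in vector spaces are classified by finite-dimensional Hopf algebras.
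\end{corollary}

For example, every small quantum group, and each of its Borel subalgebras, gives a functor defined on all framed sutured cobordisms. There are no connectivity or admissibility restrictions and no projective factors.

Theorem~\ref{thm:Main} can also be read as a statement about algebra. Let $\Fc$ be the free symmetric monoidal category on a dualizable Hopf algebra $H$. A morphism $H^{\otimes p} \to H^{\otimes q}$ in $\Fc$ is an expression in the structure maps, permutations, and partial traces, modulo the Hopf algebra axioms.

\begin{corollary}\label{cor:Coherence}
The functor $\Fc \to \Cred$ sending $H$ to $Q$ is fully faithful. That is, every framed sutured cobordism between unions of squares is equivalent to one given by such an expression. Two expressions agree for all dualizable Hopf algebras in all symmetric monoidal categories if and only if their cobordisms are related by framed diffeomorphisms and by attaching and removing products.
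\end{corollary}

\vspace{0.15in}
\noindent \textbf{Main results without framings.} On the original category of Manion--Rutter the answer is as follows.

\begin{theorem}\label{thm:Oriented}
Reduced sutured TQFTs $\Csut \to \Vc$ are equivalent to triples $(H,\Lambda,\lambda)$ as in Definition~\ref{def:HopfWithIntegrals}, with $I = \one$, such that $S^2 = \id$ and both integrals are two-sided:
\[
\Lambda h = \epsilon(h)\Lambda, \qquad h_1 \lambda(h_2) = \lambda(h) 1.
\]
Isomorphisms of triples are required to preserve $\Lambda$ and $\lambda$.
\end{theorem}

\begin{corollary}\label{cor:OrientedField}
Let $Z$ be a sutured TQFT with values in vector spaces over a field $\Bbbk$. Suppose that the products $[0,1] \times [0,1]$ and $\Sph^1 \times [0,1]$ have one-dimensional state spaces. Then $Z$ is the tensor product of a theory from Theorem~\ref{thm:Oriented} with an Euler theory $Y \mapsto t^{\chi(R^+,\partial_+ F_0)}$, where $t \in \Bbbk^{\times}$. In characteristic zero, the Hopf algebras that occur are exactly the semisimple ones.
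\end{corollary}

So a reduced theory whose Hopf algebra is not semisimple needs framings, positive characteristic, or another target category such as super vector spaces.

\vspace{0.15in}
\noindent \textbf{Frohman--Nicas TQFT.} Let $\Ab$ be the category of graded abelian groups and degree-zero maps, with the Koszul symmetry. The functor $\VFN$ of \cite[Theorem 1.14]{MR} takes values in the category $\Ab_{\pm 1}$ whose morphisms are homogeneous maps of any degree, modulo sign. Let $E$ be the exterior algebra over $\Z$ on one primitive generator of degree one.

\begin{theorem}\label{thm:FN}
The functor $Z_E \colon \Cfr \to \Ab$ is a lift of $\VFN$ with no sign ambiguity: its image in $\Ab_{\pm 1}$ is monoidally isomorphic to the pullback of $\VFN$ to $\Cfr$. Changing a framing inside a ball by a generator of $\pi_3(\SO(3))$ multiplies $Z_E$ by $-1$. Over a field $\Bbbk$ of characteristic not $2$, $Z_E \otimes \Bbbk$ is the only reduced framed sutured TQFT in super vector spaces whose value on $Q$ has dimension $1|1$.
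\end{theorem}

\vspace{0.15in}
\noindent \textbf{Additional remarks.}

\begin{remark}
The closest earlier work is Kuperberg's. In \cite{Kup91} he introduced state sums on Heegaard diagrams for involutory Hopf algebras of invertible dimension, and he matched formal expressions in such an algebra with 3-manifolds up to an equivalence relation. That result is the model for Theorem~\ref{thm:Oriented} and Corollary~\ref{cor:Coherence}. In \cite{Kup96} he used framings and real-valued angles to define numerical invariants of closed manifolds from arbitrary Hopf algebras, and our state sum is built on those ideas. We encode framings differently and do not rely on his invariance proof, nor do we compare normalizations. The involutory invariant was generalized to symmetric monoidal categories by Kashaev--Virelizier \cite{KV}, and to balanced sutured manifolds by L\'opez Neumann \cite{LN1,LN2}, who obtained Reidemeister torsion from exterior algebras.

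The idea that a square with alternating boundary conditions carries a Hopf algebra is also known. See Dimofte--Niu \cite{DN} and Johnson-Freyd--Reutter \cite{JFR}; the latter also describe earlier versions due to \v{S}evera, Reutter, and Freed--Teleman. Theorem~\ref{thm:Main} adds that the square generates the whole cobordism category and satisfies no further relations. For connected surfaces with one boundary circle there is a braided presentation theorem, due to Bobtcheva--Piergallini \cite{BP} after work of Crane--Yetter \cite{CY} and Kerler \cite{KerlerAlgebraic}. There the Hopf algebra has additional ribbon and factorizability structure.
\end{remark}

\begin{remark}
The quotient $\Cred$ retains a great deal of topology. For instance, attaching a product does not change the homotopy type of $Y/R^-$. Hence the class of a punctured closed 3-manifold with one suture determines its fundamental group.
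\end{remark}

\vspace{0.15in}
\noindent \textbf{Organization.} Section~\ref{sec:Background} contains background on integrals, framings, and Heegaard diagrams. In Section~\ref{sec:Standard} we cut framed sutured surfaces into squares and bigons. We construct $Z_H$ for cobordisms without handles in Section~\ref{sec:Flat} and in general in Section~\ref{sec:Handles}. In Section~\ref{sec:Square} we show that $Q$ is a Hopf algebra with integrals that generates $\Cred$. The classification results are proved in Section~\ref{sec:Classification}, and Theorem~\ref{thm:FN} in Section~\ref{sec:FN}.

\section{Background}\label{sec:Background}

\subsection{Hopf algebras and integrals}

Fix a Hopf algebra with integrals in $\Vc$. Since $I$ is invertible, the symmetry of $I \otimes I$ is multiplication by the scalar
\[
\sigma := \dim I, \qquad \sigma^2 = 1.
\]
Tensoring with $I$ is bijective on morphisms, so we may cancel $I$ from formulas; for example $\lambda(\Lambda) = 1$. When several copies of $\Lambda$ or $\lambda$ appear, the result depends on an ordering only up to a power of $\sigma$. We write $\doteq$ for equality up to such a power.

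For vector spaces the following identities are due to Radford \cite{Rad76,Rad94}; for other categories see \cite{Kup96,BKLT}. We include the proof because the conventions and the factors of $\sigma$ matter below.

\begin{lemma}\label{lem:Radford}
The object $H$ is dualizable, and the triple $(I,\Lambda,\lambda)$ is determined by the Hopf algebra $H$ up to unique isomorphism. There are a character $a \colon H \to \one$ and a grouplike element $g \colon \one \to H$ with
\[
\Lambda h = a(h) \Lambda, \qquad h_1 \lambda(h_2) = \lambda(h) g.
\]
Writing $a^{-1} = a \circ S$ and $\kappa := a(g)$, we have
\begin{align}
\Lambda_2 \otimes \Lambda_1 &= \Lambda_1 \otimes S^2(\Lambda_2) g, & \lambda(yh) &= a(h_1) \lambda(S^2(h_2) y), \label{eq:Cyclic} \\
S^2 \Lambda &= \kappa^{-1} \Lambda, & \lambda S^2 &= \kappa^{-1} \lambda, \label{eq:Eigen} \\
S^{-1}(\Lambda_1) a(\Lambda_2) &= \sigma \Lambda, & \lambda(S(h) g) &= \sigma \lambda(h), \label{eq:Flip}
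\end{align}
and
\begin{equation}\label{eq:S4}
g^{-1} S^4\big(a(h_1) h_2 a^{-1}(h_3)\big) g = h.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda_1 \otimes h \Lambda_2 = S(h_1) h_2 \Lambda_1 \otimes h_3 \Lambda_2$, so
\begin{equation}\label{eq:Move}
\Lambda_1 \otimes h\Lambda_2 = S(h) \Lambda_1 \otimes \Lambda_2.
\end{equation}
The map $\lambda S$ satisfies $h_1 \lambda(S h_2) = \lambda(Sh) 1$. Together with \eqref{eq:Move} and the defining property of $\lambda$, this gives
\begin{equation}\label{eq:Zigzag}
\lambda(h \Lambda_1) S(\Lambda_2) = h, \qquad \Lambda_1 \lambda(S(\Lambda_2) h) = \lambda(S\Lambda) h.
\end{equation}
Consider the morphism $\lambda(h\Lambda_1) \otimes \lambda(S \Lambda_2)$ from $H \otimes I$ to $I \otimes I$. By the first equation in \eqref{eq:Zigzag}, it puts $\lambda(h)$ in the second copy of $I$. By the property of $\lambda S$, it is $\lambda(S\Lambda)$ times the morphism putting $\lambda(h)$ in the first copy. Hence $\lambda(S\Lambda) = \sigma$. Now \eqref{eq:Zigzag} says that the pairing $\lambda(xy)$ and the copairing $\Lambda_1 \otimes S\Lambda_2$ are perfect, so $H$ is dualizable.

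If $f \colon X \to H$ satisfies $hf = \epsilon(h) f$, then $f \doteq \Lambda_1 \lambda(S(\Lambda_2) f) = \Lambda \lambda(f)$, so $f$ factors through $\Lambda$. If $f \colon H \to X$ satisfies $f(h_1) h_2 = f(h) 1$, then $f(h\Lambda_1) S(\Lambda_2) = f(\Lambda) h$ by \eqref{eq:Move}. Applying $\lambda$ gives $f \doteq f(\Lambda) \lambda$, so $f$ factors through $\lambda$. Both factorizations are unique since $\lambda \Lambda = \id_I$. This proves the uniqueness statement. Applied to $\Lambda h$ and $h_1\lambda(h_2)$, it also gives $a$ and $g$.

Pair the first tensor factor in the first identity of \eqref{eq:Cyclic} with $\lambda(h\,\cdot)$. By \eqref{eq:Move} and \eqref{eq:Zigzag}, both sides give $S(h) g$, so the identity holds. Next, the definition of $a$ gives
\[
\Lambda_1 h \otimes \Lambda_2 = a(h_1) \Lambda_1 \otimes \Lambda_2 S(h_2), \qquad \Lambda_1 \otimes \Lambda_2 h = a(h_2) \Lambda_1 S^{-1}(h_1) \otimes \Lambda_2.
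\]
Put $\nu(h) = a(h_1) S^2(h_2)$. The first of these formulas gives
\[
\lambda(\Lambda_1 h) S(\Lambda_2) = \nu(h) = \lambda(\nu(h) \Lambda_1) S(\Lambda_2),
\]
which proves the second identity of \eqref{eq:Cyclic}. The second formula gives $\Lambda_1 \lambda(\Lambda_2 h) = g S^{-1}(h_1) a(h_2)$. By \eqref{eq:Cyclic} the left side is also $S(\nu(h)) g$, and applying $S$ yields \eqref{eq:S4}.

We get \eqref{eq:Eigen} from \eqref{eq:Cyclic} by applying $\epsilon \otimes \id$ and by setting $y = 1$. Finally, taking $h = S\Lambda$ in the second equation of \eqref{eq:Zigzag} gives $S\Lambda \doteq \Lambda_1 a(\Lambda_2)$, and applying $\lambda S^{-1}$ to the first gives $\lambda(hg) \doteq \lambda(S^{-1}h)$. The powers of $\sigma$ in \eqref{eq:Flip} are then determined by $\lambda(S\Lambda) = \sigma$.
\end{proof}

We set $\tau := \sigma \kappa$. This invertible scalar will be the framing anomaly of $Z_H$.

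\begin{example}\label{ex:Test}
For the exterior algebra $E = \Z \oplus \Z x$, we have $I = \Z x$, $\kappa = 1$, and $\sigma = \tau = -1$. Now let $\xi \in \C$ be a root of unity of order $N > 1$. The Taft algebra is generated by a grouplike $K$ and an element $X$, with $K^N = 1$, $X^N = 0$, $KX = \xi XK$, and $\Delta X = X \otimes 1 + K \otimes X$. Here $\sigma = 1$, $a(K) = \xi$, and $g = K^{-1}$, so $\tau = \xi^{-1}$. It follows that if $\sigma^i \tau^n = 1$ for all Hopf algebras with integrals, then $n = 0$ and $i$ is even.
\end{example}

\subsection{Framings of thickened surfaces}\label{sec:Framings}

From now on we thicken sutures to $\Gamma \times [0,1]$ when convenient. We take framings to be orthonormal, vertical on $\Gamma \times [0,1]$, and with $b_3$ normal to $R^{\pm}$. These normalizations, and the rounding of corners, do not affect the homotopy type of the space of framings. On $R^{\pm}$, the vector $b_1$ is a unit tangent field, which we call $v^{\pm}$. We orient $R^{\pm}$ by $(b_1,b_2)$.

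Write unit quaternions as $w + \zeta j \in \Sph^3$ with $w,\zeta \in \C$. They act on frames from the right, in such a way that $e^{i\theta}$ rotates $(b_1,b_2)$ through the angle $2\theta$. For $\theta \in \R/2\pi\Z$ and $z \in [0,1]$, put
\[
\gamma(\theta,z) = w + \sqrt{1-|w|^2}\, j, \qquad w = 1 - z + z e^{i\theta}.
\]
Thus $\gamma(\theta) := \gamma(\theta,\cdot)$ is a path from $1$ to $e^{i\theta}$, constant when $\theta = 0$. The image of $\gamma$ is the disk $\{\zeta \geq 0\}$.

Let $\Sigma$ be a compact oriented surface, and let $J$ denote rotation through $\pi/2$. A frame field on $\Sigma \times [0,1]$ with $b_3 = \partial_z$ on the top and bottom can be written uniquely as
\[
b(p,z) = (v^-, Jv^-, \partial_z) \cdot \omega(p,z), \qquad \omega(p,0) = 1, \qquad \omega(p,1) = e^{i\theta(p)},
\]
with $\omega \colon \Sigma \times [0,1] \to \Sph^3$ and $\theta \colon \Sigma \to \R/2\pi\Z$. The top field $v^+$ is $v^-$ rotated through $2\theta$. We always assume that $\omega = \gamma(\theta)$ over $\partial \Sigma$; over a suture this means $\theta = 0$ and $\omega = 1$.

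We extract two more pieces of data. Let $n$ be the degree of $\omega$ at the point $-j$, which is not in the image of the boundary. Assuming that $\pi$ is a regular value of $\theta$, let
\[
c = \theta^{-1}(\pi),
\]
oriented so that $\theta$ increases from the left of $c$ to its right. Note that $v^+ = v^-$ along $c$. When $\omega = \gamma(\theta)$, the curve $c \times \{1/2\}$ is the set where $b_3$ points straight down.

\begin{lemma}\label{lem:Degree}
For a suitable orientation of $\Sph^3$, which we fix, the following hold.
\begin{enumerate}
\item[(a)] If $\Sigma$ is connected, then $v^-$, $\theta$, and $n$ determine $b$ up to homotopy relative to the boundary.
\item[(b)] Let $f \colon \Sigma \to \R$ take integer values wherever $\theta \neq 0$ on $\partial \Sigma$. Rotating $(b_1,b_2)$ through $2\pi f$ preserves $\theta$ and adds $\int_c df$ to $n$.
\item[(c)] Suppose $b$ is obtained by stacking a layer with data $(\theta_1,n_1,c_1)$ on top of a layer with data $(\theta_0,n_0,c_0)$, where $\theta_0$ and $\theta_1$ have disjoint supports on $\partial \Sigma$. Then
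\[
\theta = \theta_0 + \theta_1, \qquad n = n_0 + n_1 - \frac{1}{2\pi} \int_{c_1} d\theta_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Hopf's degree theorem. It lets us assume that $\omega = \gamma(\theta)$ outside some small balls, whose contributions to $n$ are unaffected by (b) and (c).

For circle-valued functions $\mu,\mu'$ on $\Sigma$, consider $e^{i\mu} \gamma(\theta) e^{i\mu'}$. Its coordinate $w$ vanishes, transversely, exactly on $c \times \{1/2\}$, and there its coordinate $\zeta$ equals $e^{i(\mu - \mu')}$. So for one of the two orientations of $\Sph^3$, its degree at $-j$ is $\frac{1}{2\pi}\int_c d(\mu' - \mu)$. In (b), $\omega$ is replaced by $e^{-i\pi f} \omega e^{i\pi f}$. In (c), $\omega$ is the concatenation of $\omega_0$ with $e^{i\theta_0} \omega_1$. Both formulas follow.
\end{proof}

\subsection{Heegaard diagrams}

Let $Y$ be a compact oriented 3-manifold whose boundary consists of $R^-$, $R^+$, and vertical annuli joining them, such that each component meets both $R^{\pm}$. A \emph{Heegaard structure} presents $Y$ as $\Sigma \times [0,1]$, with vertical boundary $\partial \Sigma \times [0,1]$, together with 2-handles attached along \emph{$\alpha$-circles} on the bottom and \emph{$\beta$-circles} on the top. We use the relative Reidemeister--Singer theorem in the following form. See \cite[Propositions 2.13 and 2.15]{Juhasz}, and \cite[Section 4]{GK} for the underlying Cerf theory of functions without critical points of index $0$ or $3$.

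\begin{theorem}\label{thm:RS}
Heegaard structures on $Y$ exist. Any two are related by isotopies of $Y$ relative to the vertical boundary, isotopies and handleslides of the attaching circles, and stabilizations and their inverses.
\end{theorem}

\section{Standard objects}\label{sec:Standard}

\begin{proposition}\label{prop:ReducedFactors}
A framed sutured TQFT is reduced if and only if it factors through $\Cred$.
\end{proposition}

\begin{proof}
A collar of $C$, with its far end left free, gives products $e_C \colon C \times [0,1] \to \emptyset$ and $e^C \colon \emptyset \to C \times [0,1]$. Removing everything but the collars, we see that any product cobordism from $C_0 \times [0,1]$ to $C_1 \times [0,1]$ equals $e^{C_1} e_{C_0}$ in $\Cred$. In particular $e_C$ and $e^C$ are inverse in $\Cred$, and they trivialize the products monoidally.

Conversely, suppose $Y' = Y \cup (P \times [0,1])$, and regard the gluing locus $C \times [0,1]$ as an extra outgoing boundary of $Y$. We recover $Y$ by composing with $e_C$, and $Y'$ by composing with $P \times [0,1]$. A reduced theory has the same value on these two products.
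\end{proof}

Let $B$ be the bigon $[0,2\pi] \times [0,1]$, with coordinates $(s,z)$. We view $B \times \R$ as the thickening of a strip in the $(s,t)$-plane, and we frame it by $v^- = \partial_t$, $\theta = s$, and $\omega = \gamma(\theta)$. The curve $c$ then runs forward in time. Let $\overline{B}$ be the framed bigon obtained by rotating the strip through $\pi$, so that $c$ and $v^-$ run backward. A \emph{standard object} is a disjoint union of copies of $Q$, $B$, and $\overline{B}$.

\begin{proposition}\label{prop:Objects}
Every object $F$ of $\Cred$ is isomorphic to a standard object containing $\rank H_1(F,\partial_+F)$ copies of $Q$.
\end{proposition}

\begin{proof}
Homotopic framings give isomorphic objects. Consider an arc in $F$ from $\partial_- F$ to $\partial_+ F$. Since $\pi_1(\SO(3),\SO(2)) = 0$, we may make the framing vertical near this arc. Let $F'$ be the result of cutting along it. The saddle cobordisms $F \to F'$ and $F' \to F$ are inverse in $\Cred$, because one composite is the identity with a product tube removed and the other is the identity with a product band attached.

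By \cite[Proposition 2.6]{MR}, the underlying sutured surface of $F$ is obtained from a product by attaching 1-handles to its top. There are $\rank H_1(F,\partial_+F)$ of them. Cutting along vertical arcs leaves one square for each handle, and some bigons. The framings of a square or bigon, up to homotopy, form a torsor over $\pi_2(\SO(3),\SO(2)) \cong \Z$. The map $\gamma$ represents a generator, so gluing on $B$ or $\overline{B}$ along a vertical side changes the class by $\pm 1$. After cutting off copies of $B$ or $\overline{B}$, we are therefore left with copies of $Q$ and product bigons, and the latter are isomorphic to $\emptyset$.
\end{proof}

Let $Y$ be a cobordism between standard objects. The field $b_3$ points into $Y$ along the incoming squares and out of $Y$ along the outgoing ones. We may therefore absorb the incoming squares into $R^-$ and the outgoing squares into $R^+$. An incoming square becomes a neighborhood of the properly embedded arc $\{y = 0\}$, whose tangent is $b_1$. An outgoing square becomes a neighborhood of the arc $\{x = 0\}$, whose tangent is $b_2$.

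\begin{definition}
A \emph{graded arc} in $R^{\pm}$ is an oriented embedded arc with ends on the sutures, together with a continuous real lift $\phi$ of the angle from $v^{\pm}$ to its tangent. Graded arcs in $R^-$ are \emph{$\alpha$-arcs}, and those in $R^+$ are \emph{$\beta$-arcs}. An $\alpha$-arc is \emph{straight} if $\phi = 0$, and a $\beta$-arc is straight if $\phi = \pi/2$.
\end{definition}

Squares give straight arcs. Conversely, any graded arc can be straightened by rotating $(b_1,b_2)$ near it through the angle $\phi$ or $\phi - \pi/2$, and the choices involved form a contractible space. We obtain the following description.

\begin{lemma}\label{lem:Arcs}
A morphism of $\Cfr$ between standard objects is the same as a framed sutured cobordism between their bigons, together with disjoint graded arcs ending on distinct vertical segments of the sutures. There is one $\alpha$-arc for each incoming square and one $\beta$-arc for each outgoing square. These data are taken up to diffeomorphism, homotopy of the framing, and isotopy of the arcs relative to their ends, with the gradings carried along by continuity. \qed
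\end{lemma}

\section{The state sum without handles}\label{sec:Flat}

Fix a Hopf algebra with integrals $H$ in $\Vc$. We set $Z_H(Q) = H$, $Z_H(B) = I$, and $Z_H(\overline{B}) = I^*$.

\subsection{Flat diagrams}

\begin{definition}
A \emph{flat diagram} $\Dc$ consists of a frame field on $\Sigma \times [0,1]$ as in Section~\ref{sec:Framings}, disjoint $\alpha$-arcs on the bottom, and disjoint $\beta$-arcs on the top. We draw all arcs on $\Sigma$ and assume that they and $c$ are in general position. We require that $\theta = 0$ near the ends of the arcs, and that $v^-$ is the oriented tangent of $c$ at the ends of $c$.
\end{definition}

At a crossing $x$ of an $\alpha$-arc with a $\beta$-arc, let $\bar{\theta}(x) \in (-\pi,\pi)$ represent $\theta(x)$. Then $\psi = \phi_{\beta} + 2\bar{\theta} - \phi_{\alpha}$ is a real lift of the angle from $\alpha$ to $\beta$. The \emph{index} of $x$ is
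\[
k(x) = -\lfloor \psi(x)/\pi \rfloor.
\]
It is even exactly when $\beta$ crosses $\alpha$ from right to left. At a crossing $y$ of an arc with $c$, let $s(y) = \pm 1$ be the sign of $d\theta$ along the arc. Finally, let $\rot(c) \in \Z$ be the total number of turns of the tangent of $c$ relative to $v^-$.

\begin{definition}\label{def:FlatSum}
We define $Z_H(\Dc) = \tau^n\, W \otimes U$, where $W$ and $U$ are as follows.
\begin{itemize}
\item The morphism $W$ has an input $H$ for each $\alpha$-arc and an output $H$ for each $\beta$-arc. Apply the iterated coproduct to the input of an $\alpha$-arc, giving one factor to each of its crossings in order. Apply $S^{k(x)}$ at each crossing $x$ with a $\beta$-arc, and $a^{s(y)}$ at each crossing $y$ with $c$.
\item The output of a $\beta$-arc is the ordered product of the factors at its crossings with $\alpha$-arcs, with $g^{-s(y)}$ inserted at each crossing $y$ with $c$. Empty coproducts and products mean $\epsilon$ and $1$.
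\item The morphism $U$ is $\sigma^{\rot(c)}$ times the string diagram obtained by labelling the abstract oriented 1-manifold $c$ by $I$. Thus the initial points of $c$ are inputs, the final points are outputs, and each closed component contributes $\dim I = \sigma$.
\end{itemize}
At a bigon $\overline{B}$, we use duality to regard an input $I$ as an output $I^*$, and vice versa.
\end{definition}

The following rules hold because $\Delta$ and $a$ are multiplicative, $g$ is grouplike, and $S$ reverses products and coproducts.

\begin{lemma}\label{lem:Rules}
\begin{enumerate}
\item[(a)] Add $l\pi$ to the grading of an arc, reversing its orientation if $l$ is odd. This precomposes $W$ with $S^l$ for an $\alpha$-arc, and postcomposes $W$ with $S^{-l}$ for a $\beta$-arc.
\item[(b)] Two parallel, equally graded $\alpha$-strands, carrying $h$ on the right and $h'$ on the left, act as one strand carrying $hh'$. If a $\beta$-strand collects $h$, then two parallel copies collect $h_1$ on the left and $h_2$ on the right. \qed
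\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:FlatInvariance}
The morphism $Z_H(\Dc)$ is invariant under isotopies of the arcs relative to their ends. It is also invariant under homotopies of the frame field that fix $\theta$ on $\partial \Sigma$ and fix $v^-$ at the ends of $c$.
\end{proposition}

\begin{proof}
The degree $n$ is constant. In a generic family, the remaining data change only at the following events.

\emph{An $\alpha$-arc is tangent to a $\beta$-arc.} At the tangency $\psi = l\pi$ for some integer $l$, and the two new crossings have indices $-l$ and $1-l$. They occur in the same order on both arcs if $l$ is even, and in opposite orders if $l$ is odd. In every case the new contribution is $S^{-l}$ applied to $h_1 S(h_2)$ or to $S(h_1) h_2$, which is $\epsilon(h) 1$.

\emph{An arc is tangent to $c$.} This inserts $a$ next to $a^{-1}$, or $g$ next to $g^{-1}$.

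\emph{The curve $c$ passes through a crossing $x$.} Say $\theta(x)$ increases through $\pi$. Then $\bar{\theta}(x)$ drops by $2\pi$, so $k(x)$ increases by $4$. The $\alpha$-arc gains $a$ before $x$ and $a^{-1}$ after it, while the $\beta$-arc gains $g^{-1}$ before $x$ and $g$ after it. By \eqref{eq:S4}, $W$ is unchanged.

\emph{The curve $c$ undergoes a Morse modification.} A new small circle has rotation number $\pm 1$, so it contributes $\sigma \cdot \sigma = 1$. A saddle changes $\rot(c)$ by $\pm 1$ and reconnects two strands. Reconnecting them inserts the symmetry of $I \otimes I$, which is $\sigma$. So $U$ is unchanged.
\end{proof}

\subsection{Layers and composition}

\begin{lemma}\label{lem:Layers}
Suppose the frame field of $\Dc$ consists of two layers as in Lemma~\ref{lem:Degree}(c), with $\theta_0$ and $\theta_1$ supported in thin neighborhoods of transverse curves $c_0$ and $c_1$. Then $Z_H(\Dc)$ can be computed with $c_0 \sqcup c_1$ in place of $c$ and $n_0 + n_1$ in place of $n$, if we include a factor
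\[
a^{s_1}(g^{-s_0})
\]
for each point of $c_0 \cap c_1$. Here we use oriented local coordinates in which $c_0$ is horizontal and $c_1$ is vertical, and $s_0$ and $s_1$ are the signs of $\partial_y \theta_0$ and $\partial_x \theta_1$.
\end{lemma}

\begin{proof}
The curve $c$ is the oriented resolution of $c_0 \cup c_1$. Resolving a crossing preserves the total rotation and multiplies $U$ by $\sigma$. The parity of the rotation of $c_1$ is the same relative to the bottom field of either layer, since these fields differ by the angle $2\theta_0$. As $c_1$ is directed by $s_1 \partial_y$, each crossing contributes $-s_0 s_1$ to $n$. The total factor is $\sigma \tau^{-s_0 s_1} = \kappa^{-s_0 s_1}$.
\end{proof}

In other words, a horizontal piece of $c_0$ acts on everything above it like a rightward $\alpha$-strand carrying the grouplike element $g^{-s_0}$. A vertical piece of $c_1$ acts on everything below it like an upward $\beta$-strand whose output is fed to the character $a^{s_1}$.

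\begin{proposition}\label{prop:FlatComposition}
A composite of cobordisms given by flat diagrams is given by a flat diagram, and $Z_H$ respects this composition.
\end{proposition}

\begin{proof}
Gluing along a bigon joins two surfaces along a boundary interval and joins two ends of $c$. Both $n$ and $\rot(c)$ are additive, so the claim is clear for these gluings.

Now glue the square of a $\beta$-arc of $\Dc_0$ to the square of an $\alpha$-arc of $\Dc_1$. Identify neighborhoods of both arcs with $Q$. We may arrange that both arcs are straight and that $\theta_i$ is supported near $c_i$. We may also arrange that, over $Q$, we have $\omega_i = \gamma(\theta_i)$, the data of $\Dc_0$ depend only on $y$, and the data of $\Dc_1$ depend only on $x$. The glued manifold is the union of $\Sigma_0 \times [0,1]$ and $\Sigma_1 \times [1,2]$ along $Q \times \{1\}$. The walls over $\partial Q$ lie in $R^{\pm}$, and after tilting them we see the thickening of the plumbed surface $\Sigma_0 \cup_Q \Sigma_1$. Its frame field has two layers.

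In the new diagram the two glued arcs disappear, and $Q$ contains a grid. The rows are the strands of $\alpha$ and $c_0$ that crossed the $\beta$-arc, and the columns are the strands of $\beta$ and $c_1$ that crossed the $\alpha$-arc. A row of index $k$ meets a column of index $k'$ with index $k + k'$.

In $Z_H(\Dc_1) \circ Z_H(\Dc_0)$, we multiply the elements supplied by the rows and then comultiply among the columns. By the bialgebra axiom, we may instead comultiply along each row and then multiply along each column. By Lemmas~\ref{lem:Rules}(a) and~\ref{lem:Layers}, this is the value of the grid. Distinct squares are disjoint, so the argument applies to all of them at once.
\end{proof}

\section{The state sum with handles}\label{sec:Handles}

\subsection{Model framings}

Let $Y$ be a cobordism between standard objects, viewed as in Lemma~\ref{lem:Arcs}, with the bigons counted as part of the vertical boundary. Choose a Heegaard structure and isotope the arcs off the handles. For each circle, choose a small disk $D \subset \Sigma$ centered on it and meeting no other circle or arc. Let $N$ be the union of $D \times [0,1]$ with the corresponding handle.

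The set $N$ is a ball that meets $\partial Y$ in three disks. Two of them contain the sides of the handle; once the circle is oriented, we call them the \emph{right foot} and the \emph{left foot}. The third, the \emph{cap}, is the opposite end of $D \times [0,1]$. Removing all the balls $N$ leaves $\Sigma^{\circ} \times [0,1]$, where $\Sigma^{\circ}$ is the complement of the open disks. Each circle is cut to an arc in $\Sigma^{\circ}$.

Orient the circle, and identify $D$ with the unit disk, with polar angle $t$. We define a \emph{model framing} of $N$. Along the attaching strip of the handle outside $D$, we require that $b_3 = \partial_z$ and that the cut circle is straight. On $\partial D \times [0,1]$ we take $\omega = \gamma(\theta)$, with $\theta = \theta_D(t)$, as follows.
\begin{itemize}
\item An $\alpha$-circle crosses $D$ in the direction $\partial_x$. We take $\arg v^- = -2t$. The function $\theta_D$ vanishes except near $t = \pi/3$, where it increases once around the circle, with $\theta_D(\pi/3) = \pi$.
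\item A $\beta$-circle crosses $D$ in the direction $\partial_y$. We take $\arg v^+ = \pi - 2t$. The function $\theta_D$ vanishes except near $t = \pi$, where it decreases once around the circle, with $\theta_D(\pi) = \pi$.
\end{itemize}
Thus $c$ has a final point on each $\alpha$-disk and an initial point on each $\beta$-disk. In both cases this point lies to the left of the circle, and $v^-$ is the tangent of $c$ there.

These data extend over $N$. The field on the boundary of the cap has winding number zero. Along the boundary of the right foot, traversed in the direction of the circle, the tangent makes one positive turn relative to the field, and the foot lies to the left. For the left foot the tangent makes one negative turn, and the foot lies to the right. So the fields $v^{\pm}$ extend over all three disks. The framing then extends over the interior because $\pi_2(\SO(3)) = 0$. We fix one extension for $\alpha$-circles and one for $\beta$-circles, and also a constant $e \in \{0,1\}$. These choices will be normalized in Proposition~\ref{prop:HeegaardInvariance}.

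\begin{definition}\label{def:FullSum}
A \emph{standardization} of a circle is an orientation of it together with a homotopy from $b|_N$ to the model framing. Standardize all circles and extend the homotopies over $Y$. We obtain a flat diagram $\Dc$ on $\Sigma^{\circ}$, whose arcs include the cut circles. We define $Z_H(Y)$ from $Z_H(\Dc)$ as follows.
\begin{itemize}
\item For each $\alpha$-circle, feed the output $I$ at its disk through $\Lambda$ into the input of the cut circle.
\item For each $\beta$-circle, feed the output of the cut circle through $\sigma^e \lambda$ into the input $I$ at its disk.
\end{itemize}
These operations are partial traces over $I$.
\end{definition}

The definition, and the next two lemmas, apply equally when the data on $\partial \Sigma$ are those of an arbitrary flat diagram. In particular they apply to the complement of one of the balls $N$.

\begin{example}\label{ex:Integrals}
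Let $\hat{\Lambda} \colon B \to Q$ be given by an annulus whose core is a standardized $\alpha$-circle, crossed once with index $0$ by a $\beta$-arc. We take $\omega = \gamma(\theta)$, and $c$ is a single arc of rotation number $0$ that runs from the bigon to $D$ and meets no other curve. Define $\hat{\lambda} \colon Q \to B$ similarly, with a $\beta$-circle, an $\alpha$-arc, and $\rot(c) = e$. With these standardizations, $Z_H(\hat{\Lambda}) = \Lambda$ and $Z_H(\hat{\lambda}) = \lambda$.
\end{example}

\subsection{Independence of choices}

\begin{lemma}\label{lem:Standardization}
For fixed Heegaard structure, disks, and arcs, $Z_H(Y)$ is independent of the standardizations. In particular, it depends only on the homotopy class of the framing.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:FlatInvariance}, only the homotopy class of each standardization matters. The space of framings of $N$ is homotopy equivalent to the space of maps from a tripod to $\SO(3)$ that send the three ends to $\SO(2)$. This space fibers over $\SO(2)^3$ with fiber $(\Omega \SO(3))^2$. It is therefore connected, so standardizations exist, and its fundamental group is
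\[
\Pi = \{(r_0,r_1,r_2) \in \Z^3 : r_0 \equiv r_1 \equiv r_2 \bmod 2\}.
\]
The coordinates count the turns of $b_1$ on the cap, the right foot, and the left foot. Two standardizations with the same orientation differ by an element of $\Pi$, and $\Pi$ is generated by $(1,1,1)$, $(0,2,0)$, and $(0,0,2)$.

\emph{Step 1: the element $(1,1,1)$.} Rotate $(b_1,b_2)$ through a full turn on all of $N$, tapering off nearby. Let $f$ be a function on $\Sigma$ equal to $1$ on $D$ and supported near $D$. On the flat diagram, the effect is to rotate through $2\pi f$, while the grading of the cut circle keeps its value on $\partial D$. Away from $D$ this grading therefore increases by $2\pi$. The number $\rot(c)$ changes by $\pm 1$. By Lemma~\ref{lem:Degree}(b), $n$ changes by $+1$ for an $\alpha$-circle and by $-1$ for a $\beta$-circle. Hence $\Lambda$ and $\lambda$ are replaced by
\[
\sigma \tau\, S^2 \Lambda = \Lambda \qquad \text{and} \qquad \sigma \tau^{-1}\, \lambda S^{-2} = \lambda,
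\]
where we used \eqref{eq:Eigen}.

\emph{Step 2: the elements $(0,2,0)$ and $(0,0,2)$.} Let $f$ be a function on $R^{\pm}$ that equals $1$ on a foot and falls to $0$ across a thin annulus in $\Sigma^{\circ}$ parallel to the boundary of this foot. For an $\alpha$-circle, insert along $R^-$ a lower layer with $\omega_0 = \gamma(-2\pi r f)$. For a $\beta$-circle, insert along $R^+$ an upper layer with $\omega_1 = \gamma(2\pi r f)$. As $r$ goes from $0$ to $1$, this realizes the required loop on $N$. At $r = 1$ the layer is trivial outside the annulus, and its curve is the core of the annulus. This curve bounds a disk in $R^{\pm}$, so its rotation number is odd and it contributes $\sigma \cdot \sigma = 1$ to $U$.

Now apply Lemmas~\ref{lem:Layers} and~\ref{lem:Rules}(b). For the right foot, the new curve runs parallel to the cut circle, and $\Lambda$ or $\lambda(h)$ is replaced by
\[
g\Lambda = \Lambda \qquad \text{or} \qquad \lambda(h_1) a^{-1}(h_2) = \lambda(h).
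\]
For the left foot, the new curve also crosses the strand of $c$ that ends on $D$. The signs $(s_0,s_1)$ there are $(1,-1)$ for an $\alpha$-circle and $(1,1)$ for a $\beta$-circle. So $\Lambda$ or $\lambda(h)$ is replaced by
\[
\kappa\, \Lambda g^{-1} = \Lambda \qquad \text{or} \qquad \kappa^{-1} a(h_1) \lambda(h_2) = \lambda(h).
\]

\emph{Step 3: reversing the orientation.} Let $D' \subset D$ be a smaller concentric disk. Let $r \in [0,1]$ be a radial coordinate on the annulus between them, increasing inward. On this annulus put $\theta = \theta_D(t + \pi r)$, $\omega = \gamma(\theta)$, and
\[
\arg v^- = -2t - \pi r \quad (\alpha\text{-circle}), \qquad \arg v^+ = \pi - 2t - \pi r \quad (\beta\text{-circle}),
\]
smoothed so that $c$ is radial at both ends. On $\partial D'$ these are the model data for the reversed circle. Grade the reversed circle so that it is straight at $\partial D'$; outside $D$, its grading is the old one minus $\pi$. Now straighten it and fill in the smaller ball with its model framing.

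We get a framing of $Y$ that agrees with the old one outside a neighborhood of $N$. Two framings of this ball that agree along its frontier in $Y$ differ by an element of $\pi_3(\SO(3))$, since $\pi_2(\SO(2)) = 0$. So after adding some integer $n_0$ to $n$ over the annulus, we have a standardization of the reversed circle for the original framing. The integer $n_0$ depends only on the model, and not on $Y$ or $H$.

Along the new piece of $c$, the tangent turns through $-\pi$ and the field turns through $\pi$ as $r$ increases. Hence $\rot(c)$ changes by $\pm 1$. The reversed circle crosses this piece once, just before its end, with $s = 1$ for an $\alpha$-circle and $s = -1$ for a $\beta$-circle. By Lemma~\ref{lem:Rules}(a) and \eqref{eq:Flip}, $\Lambda$ or $\lambda(h)$ is replaced by
\[
\tau^{n_0} \sigma\, S^{-1}(\Lambda_1) a(\Lambda_2) = \tau^{n_0} \Lambda \qquad \text{or} \qquad \tau^{n_0} \sigma\, \lambda(S(h) g) = \tau^{n_0} \lambda(h).
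\]
Performing this operation twice multiplies the value by $\tau^{2n_0}$. It also restores the orientation, so by Steps 1 and 2 it preserves the value. Applying this to Example~\ref{ex:Integrals} for all Taft algebras gives $n_0 = 0$.
\end{proof}

\begin{lemma}\label{lem:ArcIsotopy}
For fixed Heegaard structure and disks, $Z_H(Y)$ is invariant under isotopy of the graded arcs in $R^{\pm}$ relative to their ends.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:FlatInvariance}, we only need to move an arc across a foot or a cap, and we may do so at any convenient point of its boundary.

By Lemma~\ref{lem:Standardization}, we may assume that a given foot is a right foot. The move replaces a short segment next to $D$ by a parallel copy of the cut circle, lying on its right. The two gradings differ by $l\pi$ for some $l$. By Lemma~\ref{lem:Rules}, invariance follows from
\[
S^l(h) \Lambda = \epsilon(h) \Lambda \qquad \text{and} \qquad \lambda(h_1) S^{-l}(h_2) = \lambda(h) 1.
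\]

Next consider a $\beta$-arc crossing the cap of an $\alpha$-circle. By Lemma~\ref{lem:Rules}(a) we may choose its orientation. Compare the two paths along $\partial D$ from $t = -\pi/2$ to $t = \pi/6$. The right path meets the beginning of the cut circle, with some even index $k$. The left path meets the end of the cut circle and then crosses $c$ with $s = -1$. A continuous lift of $\arg v^+$ on the cap is larger by $2\pi$ at $t = \pi$ than at $t = 0$, so the index on the left is $k + 2$. The two contributions are
\[
\Lambda_2 \otimes S^k(\Lambda_1) \qquad \text{and} \qquad \Lambda_1 \otimes S^{k+2}(\Lambda_2) g,
\]
where the first factor goes to the other crossings of the circle. They agree by \eqref{eq:Cyclic}.

Finally consider an $\alpha$-arc crossing the cap of a $\beta$-circle. Compare the two paths from $t = 5\pi/4$ to $t = 0$. The lower path meets the end of the cut circle with some even index $k$. The upper path crosses $c$ with $s = 1$ and then meets the beginning of the cut circle with index $k+2$. If $y$ is the product collected by the rest of the circle, the contributions are $\lambda(y S^k(h))$ and $a(h_1) \lambda(S^{k+2}(h_2) y)$. They also agree by \eqref{eq:Cyclic}.
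\end{proof}

\begin{proposition}\label{prop:HeegaardInvariance}
The model framings and the constant $e$ can be chosen, independently of $H$, so that $Z_H(Y)$ depends only on the morphism $Y$ of $\Cfr$.
\end{proposition}

\begin{proof}
Fix a standardized circle, and let $Y_1$ be the closure of $Y \setminus N$. The cut circle is a graded arc of $Y_1$, and by definition $Z_H(Y)$ is obtained from $Z_H(Y_1)$ by inserting $\Lambda$ or $\sigma^e\lambda$. An isotopy of this arc in $R^{\pm}(Y_1)$ extends to an ambient isotopy of $Y_1$, which changes the framing by a homotopy. By Lemmas~\ref{lem:Standardization} and~\ref{lem:ArcIsotopy} for $Y_1$, the value $Z_H(Y)$ is therefore invariant under isotopies and handleslides of a circle that are fixed near its own disk.

Now slide a disk $D$ along its circle. The value is locally constant until $D$ meets another curve. Up to ambient isotopy, moving $D$ past that curve is the same as moving that curve across the cap of $D$. This preserves the value, by Lemma~\ref{lem:ArcIsotopy} for an arc and by the previous paragraph for a circle. So the disks are irrelevant. Every isotopy or handleslide of a circle is a composite of ones that are fixed near some disk, so all of them preserve the value.

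By Theorem~\ref{thm:RS}, it remains to treat stabilization. We may assume that it takes place over a disk that meets no curves and over which the framing is constant. Orient the two new circles so that their crossing has even index, and standardize them within this ball once and for all. The value is then multiplied by fixed powers of $\sigma$ and $\tau$ and by a scalar of the form
\[
\lambda\Big(g^i\, S^{2l}\big(a^p(\Lambda_1) \Lambda_2 a^q(\Lambda_3)\big)\, g^{i'}\Big).
\]
This scalar is a power of $\kappa$ with exponent independent of $H$. Indeed, at the cost of powers of $\kappa$ we can remove $S^{2l}$ by \eqref{eq:Eigen}, absorb the powers of $g$ into $\Lambda$, and then absorb the powers of $a$ into $\lambda$.

So stabilization multiplies the value by $\sigma^{e'} \tau^{n'}$ for integers $e', n'$ independent of $Y$ and $H$. Changing the model framing for $\beta$-circles by a generator of $\pi_3(\SO(3))$ changes $n'$ by $\pm 1$, and changing $e$ changes $e'$ by $\pm 1$. We choose them so that the factor is $1$.
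\end{proof}

\subsection{Functoriality}

\begin{theorem}\label{thm:Construction}
The assignment $Z_H$ is a symmetric monoidal functor on the full subcategory of standard objects of $\Cred$.
\end{theorem}

\begin{proof}
Attaching a product enlarges $\Sigma$ by a region on which $\omega = 1$ and there are no curves. This does not change the value, so $Z_H$ is defined on morphisms of $\Cred$. Disjoint unions go to tensor products. Identity and permutation cobordisms consist of single crossings of index $0$ and strands of $c$ with rotation number $0$, so they go to identities and permutations.

Given two composable cobordisms, choose Heegaard structures and standardizations for both. Plumb their surfaces as in Proposition~\ref{prop:FlatComposition}. The only circles that enter a plumbing square are $\alpha$-circles of the lower diagram and $\beta$-circles of the upper one. So we get a Heegaard structure on the composite with the same standardized balls $N$, and its flat diagram is the composite of the two flat diagrams. Proposition~\ref{prop:FlatComposition} now gives functoriality.
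\end{proof}

\section{The Hopf algebra structure on the square}\label{sec:Square}

In this section all equalities are in $\Cred$. We use repeatedly that a region of a diagram with $\omega = 1$ and no curves can be removed or added.

\subsection{The Hopf algebra axioms}

\begin{lemma}\label{lem:Plain}
A flat diagram with $\omega = 1$ is determined in $\Cred$ by the order of the crossings along each arc and by their indices.
\end{lemma}

\begin{proof}
We may shrink $\Sigma$ to a regular neighborhood of the arcs. This surface is determined by the orders of the crossings and the parities of the indices. Up to homotopy, the vector field and gradings amount to one real function $\phi$ on each arc, with the difference of the two functions prescribed at each crossing. The space of such functions is convex.
\end{proof}

We define morphisms by flat diagrams with $\omega = 1$ as follows.
\begin{itemize}
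\item The product $m$ has two $\alpha$-arcs crossing one $\beta$-arc in order, with index $0$. The unit $u$ is a single $\beta$-arc.
\item The coproduct $\Delta$ has one $\alpha$-arc crossing two $\beta$-arcs in order, with index $0$. The counit $\epsilon$ is a single $\alpha$-arc.
\item The morphism $S^k$ has one $\alpha$-arc and one $\beta$-arc, crossing once with index $k$.
\end{itemize}

\begin{proposition}\label{prop:SquareHopf}
These morphisms make $Q$ a Hopf algebra with invertible antipode.
\end{proposition}

\begin{proof}
Composition forms grids and adds indices, so $S^k S^l = S^{k+l}$. The two sides of each bialgebra axiom have the same crossings, so they agree by Lemma~\ref{lem:Plain}. For example, both sides of the compatibility between $m$ and $\Delta$ give a $2 \times 2$ grid.

The composites $m(\id \otimes S)\Delta$ and $m(S \otimes \id)\Delta$ each have two crossings, of indices $0$ and $1$, occurring in the same order on both arcs. Both patterns arise from two disjoint arcs by passing through a tangency with $\psi = 0$. Hence both composites equal $u\epsilon$.
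\end{proof}

\subsection{The bigon}

Let $\hat{\tau}$ be the scalar given by a disk with $\theta = 0$ and $n = 1$. Joining disks by product bands shows that $\hat{\tau}$ is invertible and that a disk of degree $n$ equals $\hat{\tau}^n$. In any flat diagram, the degree can be concentrated over small disks, which we can then cut out. So the diagram equals $\hat{\tau}^n$ times the same diagram with $\omega = \gamma(\theta)$.

A strip along an arc of $c$, with $\omega = \gamma(\theta)$, is determined by its rotation number, which is additive under gluing. The strips of rotation number $0$ give a duality between $B$ and $\overline{B}$. Let $\hat{\sigma} = \dim B$.

\begin{lemma}\label{lem:Bigon}
The object $B$ is invertible, and the strip $B \to B$ of rotation number $r$ equals $\hat{\sigma}^r \id_B$.
\end{lemma}

\begin{proof}
Let $\rho \colon B \to B$ be the strip of rotation number $1$. The trace of $\rho^{\pm 1}$ is a neighborhood of a small circle of $c$ in a disk. Such a circle can be removed by a homotopy of $\theta$, so $\Tr(\rho^{\pm 1}) = 1$.

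Join the left sides of the two strips of $\id_{B \sqcup B}$ by a product band, and perform a saddle move along the band. The two new strands are connected crosswise, and their rotation numbers sum to $\pm 1$. They traverse the band in opposite directions, so by choosing the framing of the band we can make the first rotation number zero. Thus the symmetry of $B \sqcup B$ equals $\id_B \sqcup \rho^{\delta}$ with $\delta = \pm 1$.

Taking the trace over the first factor gives $\rho^{-\delta} = \hat{\sigma} \id_B$, and taking the trace again gives $\hat{\sigma}^2 = 1$. So $\rho$ and the symmetry are both multiplication by $\hat{\sigma}$. It follows that both composites of the evaluation and coevaluation of $B$ are multiplication by $\hat{\sigma}$, and hence $B$ is invertible.
\end{proof}

\subsection{Integrals and generators}

Consider a disk in which one $\alpha$-arc crosses one strand of $c$ once, with $\omega = \gamma(\theta)$. Since $B$ is invertible, it represents $A \sqcup \id_B$ for a morphism $A \colon Q \to \emptyset$. Any other such disk gives $\hat{\sigma}^i A S^k$ for some $i$ and $k$. Define $G \colon \emptyset \to Q$ in the same way from a $\beta$-arc.

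\begin{lemma}\label{lem:Network}
Every morphism between standard objects equals the network of Definitions~\ref{def:FlatSum} and~\ref{def:FullSum}, formed in $\Cred$ from the Hopf algebra $Q$ and from $B$, $\hat{\Lambda}$, $\hat{\lambda}$, $\hat{\sigma}$, and $\hat{\tau}$. Here each $a^{\pm 1}$ is replaced by a suitable morphism $\hat{\sigma}^i A S^k$, and each $g^{\pm 1}$ by a suitable morphism $\hat{\sigma}^i S^k G$.
\end{lemma}

\begin{proof}
Standardize the circles and extract the factor $\hat{\tau}^n$. Homotope $\theta$ so that it is supported in a thin neighborhood of $c$, and make $v^-$ tangent to $c$ at the crossings of $c$ with other curves. Shrink $\Sigma$ to a regular neighborhood of the disks, the circles, the arcs, and $c$. As in Lemma~\ref{lem:Plain}, the result is determined by the local diagram at each crossing, the order of the crossings along each curve, and the rotation numbers of the segments of $c$.

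Now start from an iterated coproduct for each $\alpha$-arc or cut $\alpha$-circle. Compose with the local diagrams of the crossings, and then with an iterated product for each $\beta$-arc or cut $\beta$-circle. Close up the cut circles by composing with $\hat{\Lambda}$ and $\hat{\lambda}$, and join the ends of $c$ by strips with the appropriate rotation numbers. By the plumbing description in Proposition~\ref{prop:FlatComposition}, this composite has the same data. The strips are evaluated by Lemma~\ref{lem:Bigon}.
\end{proof}

\begin{theorem}\label{thm:Generation}
The data $(Q,B,\hat{\Lambda},\hat{\lambda})$ form a Hopf algebra with integrals. Its structure maps, together with the duality between $B$ and $\overline{B}$, generate all morphisms between standard objects under composition, disjoint union, and permutation.
\end{theorem}

\begin{proof}
Represent $\epsilon \sqcup \hat{\Lambda}$ by adding to the diagram of $\hat{\Lambda}$ a short $\alpha$-arc without crossings, to the right of the circle. Slide this arc across the right foot. It now crosses the $\beta$-arc once, before the circle does, and we can choose its orientation and grading so that the index is $0$. By Lemma~\ref{lem:Network}, the result is $m(\id \sqcup \hat{\Lambda})$. Thus $h \hat{\Lambda} = \epsilon(h) \hat{\Lambda}$. Sliding a short $\beta$-arc across the right foot of $\hat{\lambda}$ gives $\hat{\lambda}(h_1) h_2 = \hat{\lambda}(h) 1$ in the same way.

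In $\hat{\lambda}\hat{\Lambda}$ the two circles meet once, so their handles cancel. This morphism therefore has a flat diagram without arcs, and it equals $\hat{\sigma}^i \hat{\tau}^n \id_B$ for some $i$ and $n$. Applying the functors $Z_H$ gives $\sigma^i \tau^n = 1$ for every $H$. By Example~\ref{ex:Test}, $n = 0$ and $i$ is even, so $\hat{\lambda}\hat{\Lambda} = \id_B$. This proves the first claim.

Let $\hat{a}$ and $\hat{g}$ be the character and grouplike element given by Lemma~\ref{lem:Radford} for $Q$. They are obtained from $\hat{\lambda}(\hat{\Lambda}h)$ and $\hat{\Lambda}_1\hat{\lambda}(\hat{\Lambda}_2)$ by cancelling $B$, so they lie in the subcategory generated by the listed morphisms. By Lemma~\ref{lem:Network}, it remains to show that $A$, $G$, and $\hat{\tau}^{\pm 1}$ do too.

Slide a short $\alpha$-arc across the left foot of $\hat{\Lambda}$. We can arrange that it then crosses the $\beta$-arc with index $0$ and afterwards crosses $c$. This gives
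\[
\epsilon(h)\hat{\Lambda} = \hat{\Lambda} h_1 A'(h_2) = \hat{a}(h_1) A'(h_2) \hat{\Lambda},
\]
where $A' = \hat{\sigma}^i A S^k$ for some $i$ and $k$. Hence $A' = \hat{a}^{-1}$. The left foot of $\hat{\lambda}$ shows in the same way that some $\hat{\sigma}^i S^k G$ equals $\hat{g}^{-1}$. Finally, the homotopy in Step 1 of Lemma~\ref{lem:Standardization} gives $\hat{\Lambda} = \hat{\sigma}\hat{\tau} S^2 \hat{\Lambda}$. By \eqref{eq:Eigen}, we get $\hat{\tau}^{\pm 1} = \hat{\sigma}\, \hat{a}(\hat{g}^{\pm 1})$.
\end{proof}

\section{Classification of reduced TQFTs}\label{sec:Classification}

\subsection{With framings}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Propositions~\ref{prop:ReducedFactors} and~\ref{prop:Objects}, reduced framed theories are equivalent to symmetric monoidal functors on the standard objects of $\Cred$. By Theorem~\ref{thm:Generation}, such a functor takes $(Q,B,\hat{\Lambda},\hat{\lambda})$ to a Hopf algebra with integrals.

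The functor $Z_H$ of Theorem~\ref{thm:Construction} takes the structure maps of $Q$ to those of $H$, by Definition~\ref{def:FlatSum} and Example~\ref{ex:Integrals}. So evaluation is essentially surjective.

A monoidal natural isomorphism is determined by its components at $Q$ and $B$, because its component at $\overline{B}$ is forced by duality. Conversely, an isomorphism of Hopf algebras with integrals gives components at all standard objects. These commute with the generators of Theorem~\ref{thm:Generation}, and hence with all morphisms. So evaluation is fully faithful.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Field}]
By \cite[Section 3]{BKLT}, a Hopf algebra in a rigid braided category with split idempotents has integrals $I \to H$ and $H \to I$, on either side, such that the object $I$ and the composite $I \to I$ are invertible. We apply this to the dualizable objects of $\Vc$. By Lemma~\ref{lem:Radford}, the integrals are unique up to unique isomorphism, and their existence implies dualizability. So forgetting them is an equivalence. Over a field, the antipode of a finite-dimensional Hopf algebra is automatically invertible.
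\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Coherence}]
By Corollary~\ref{cor:Field}, restriction along $\Fc \to \Cred$ is an equivalence on symmetric monoidal functors into any category with split idempotents. Hence $\Fc \to \Cred$ induces an equivalence of idempotent completions. In particular it is fully faithful. Two expressions agree for all dualizable Hopf algebras exactly when they agree in $\Fc$.
\end{proof}

\subsection{Without framings}

\begin{proof}[Proof of Theorem~\ref{thm:Oriented}]
We repeat the argument with the framing data erased. Every bigon is now a product, so the standard objects are unions of squares. Arcs are oriented but not graded, the curve $c$ and the integer $n$ are absent, and the index of a crossing is defined modulo $2$.

For $(H,\Lambda,\lambda)$ as in the theorem, we have $a = \epsilon$, $g = 1$, and $\sigma = \tau = 1$. Since $S^2 = \id$, the state sum makes sense. A standardization is just an orientation, and Lemma~\ref{lem:Standardization} reduces to the identities $S\Lambda = \Lambda$ and $\lambda S = \lambda$, which are \eqref{eq:Flip}. The stabilization factor is $\lambda(\Lambda) = 1$. The other arguments of Sections~\ref{sec:Flat} and~\ref{sec:Handles} are unchanged, so we get a reduced sutured TQFT.

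Conversely, the arguments of Section~\ref{sec:Square} show that $Q$ is a Hopf algebra with integrals, with $I = \emptyset$, that generates the quotient of $\Csut$ by products. We have $\hat{\lambda}\hat{\Lambda} = 1$ because this cobordism is a product, and $S^2 = \id$ because indices are taken modulo $2$. Reversing the orientation of a circle does not change the cobordism, so $S\hat{\Lambda} = \hat{\Lambda}$ and $\hat{\lambda} S = \hat{\lambda}$. Hence both integrals are two-sided. We conclude as in the proof of Theorem~\ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OrientedField}]
The restriction of $Z$ to products is an open-closed 2d TQFT with one-dimensional state spaces. By \cite{LP}, it is determined by its open and closed Frobenius algebras and the algebra map between them. Both algebras are $\Bbbk$, with traces $t$ and $t'$ say, and the Cardy condition gives $t' = t^2$. The Euler theory with parameter $t$ has the same restriction, so tensoring $Z$ with its inverse gives a reduced theory.

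In characteristic zero, Larson and Radford \cite{LR1,LR2} showed that $S^2 = \id$ if and only if $H$ is semisimple, if and only if $H^*$ is semisimple. The integrals of a semisimple Hopf algebra are two-sided, so the last claim follows.
\end{proof}

\section{Relationship with the Frohman--Nicas TQFT}\label{sec:FN}

We use three facts about $\VFN$, restricted to objects with no degree shift. It is a symmetric monoidal functor with state spaces $\wedge^* H_1(F,\partial_+F)$ \cite[Theorem 1.14]{MR}. If $H_*(Y,R^{\pm}) = 0$ and both state spaces are $\Z$, then $\VFN(Y) = \pm 1$ \cite[Theorem 1.7]{MR}. In general, $\VFN(Y)$ has degree $\rank H_1(F_1,\partial_+F_1) + \chi(Y,R^+)$ \cite[Proposition 4.7]{MR}.

\begin{proof}[Proof of Theorem~\ref{thm:FN}]
The first two facts show that $\VFN$ and its pullback to $\Cfr$ are reduced. So $\VFN(Q) = \Z \oplus \Z x$, with $x$ in degree one, is a Hopf algebra with integrals in $\Ab_{\pm 1}$.

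For a flat diagram between unions of squares with $q$ outputs, $R^+$ is the surface $\Sigma$ cut along $q$ arcs. Thus $\chi(Y,R^+) = -q$, and the structure maps of $\VFN(Q)$ have degree zero. The unit axioms then force $u$ and $m$ to be those of $E$, up to overall sign. The counit axioms do the same for $\epsilon$ and $\Delta$. The antipode and integrals are determined by the bialgebra structure. Hence $\VFN(Q)$ is isomorphic to the image of $E$ in $\Ab_{\pm 1}$, and Theorem~\ref{thm:Main} gives the required monoidal isomorphism.

A generator of $\pi_3(\SO(3))$ changes $n$ by $\pm 1$, so it multiplies $Z_E$ by $\tau^{\pm 1} = -1$.

Finally, let $H$ be a Hopf superalgebra with basis $1,x$, where $x$ is odd. Then $x^2$ is a multiple of $1$ and $\epsilon(x) = 0$, so $x^2 = 0$. Parity and the counit axioms give $\Delta x = x \otimes 1 + 1 \otimes x$. So $H \cong E \otimes \Bbbk$, and the uniqueness claim follows from Corollary~\ref{cor:Field}.
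\end{proof}

\begin{thebibliography}{BKLT00}

\bibitem[Abr96]{Abrams} L.~Abrams. Two-dimensional topological quantum field theories and Frobenius algebras. \emph{J. Knot Theory Ramifications} 5 (1996), 569--587.

\bibitem[Ati88]{Atiyah} M.~Atiyah. Topological quantum field theories. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 68 (1988), 175--186.

\bibitem[BKLT00]{BKLT} Y.~Bespalov, T.~Kerler, V.~Lyubashenko, and V.~Turaev. Integrals for braided Hopf algebras. \emph{J. Pure Appl. Algebra} 148 (2000), 113--164.

\bibitem[BP12]{BP} I.~Bobtcheva and R.~Piergallini. On 4-dimensional 2-handlebodies and 3-manifolds. \emph{J. Knot Theory Ramifications} 21 (2012).

\bibitem[CY99]{CY} L.~Crane and D.~Yetter. On algebraic structures implicit in topological quantum field theories. \emph{J. Knot Theory Ramifications} 8 (1999), 125--163.

\bibitem[DN24]{DN} T.~Dimofte and W.~Niu. Tannakian QFT: from spark algebras to quantum groups. arXiv:2411.04194.

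\bibitem[FN91]{FN} C.~Frohman and A.~Nicas. The Alexander polynomial via topological quantum field theory. In \emph{Differential geometry, global analysis, and topology}, CMS Conf. Proc. 12 (1991), 27--40.

\bibitem[GK15]{GK} D.~Gay and R.~Kirby. Indefinite Morse 2-functions: broken fibrations and generalizations. \emph{Geom. Topol.} 19 (2015), 2465--2534.

\bibitem[HLW17]{HLW} J.~Hom, T.~Lidman, and L.~Watson. The Alexander module, Seifert forms, and categorification. \emph{J. Topol.} 10 (2017), 22--100.

\bibitem[JFR25]{JFR} T.~Johnson-Freyd and D.~Reutter. How to build a Hopf algebra. arXiv:2508.16787.

\bibitem[Juh06]{Juhasz} A.~Juh\'asz. Holomorphic discs and sutured manifolds. \emph{Algebr. Geom. Topol.} 6 (2006), 1429--1457.

\bibitem[KV18]{KV} R.~Kashaev and A.~Virelizier. Generalized Kuperberg invariants of 3-manifolds. arXiv:1805.00413.

\bibitem[Ker01]{KerlerAlgebraic} T.~Kerler. Towards an algebraic characterization of 3-dimensional cobordisms. arXiv:math/0106253.

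\bibitem[Ker03]{KerlerHomology} T.~Kerler. Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory. \emph{Canad. J. Math.} 55 (2003), 766--821.

\bibitem[Kup91]{Kup91} G.~Kuperberg. Involutory Hopf algebras and 3-manifold invariants. \emph{Internat. J. Math.} 2 (1991), 41--66.

\bibitem[Kup96]{Kup96} G.~Kuperberg. Non-involutory Hopf algebras and 3-manifold invariants. \emph{Duke Math. J.} 84 (1996), 83--129.

\bibitem[LR88a]{LR1} R.~Larson and D.~Radford. Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple. \emph{J. Algebra} 117 (1988), 267--289.

\bibitem[LR88b]{LR2} R.~Larson and D.~Radford. Semisimple cosemisimple Hopf algebras. \emph{Amer. J. Math.} 110 (1988), 187--195.

\bibitem[LP08]{LP} A.~Lauda and H.~Pfeiffer. Open-closed strings: two-dimensional extended TQFTs and Frobenius algebras. \emph{Topology Appl.} 155 (2008), 623--666.

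\bibitem[LN19a]{LN1} D.~L\'opez Neumann. Kuperberg invariants for balanced sutured 3-manifolds. arXiv:1904.05786.

\bibitem[LN19b]{LN2} D.~L\'opez Neumann. Twisting Kuperberg invariants via Fox calculus and Reidemeister torsion. arXiv:1911.02925.

\bibitem[MR26]{MR} A.~Manion and E.~Rutter. A symmetric monoidal Frohman--Nicas TQFT for sutured manifolds. arXiv:2602.13552.

\bibitem[Pet18]{Petkova} I.~Petkova. The decategorification of bordered Heegaard Floer homology. \emph{J. Symplectic Geom.} 16 (2018), 227--277.

\bibitem[Rad76]{Rad76} D.~Radford. The order of the antipode of a finite dimensional Hopf algebra is finite. \emph{Amer. J. Math.} 98 (1976), 333--355.

\bibitem[Rad94]{Rad94} D.~Radford. The trace function and Hopf algebras. \emph{J. Algebra} 163 (1994), 583--622.

\end{thebibliography}

\end{document}
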